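# A Short Proof of Global Existence for a Fluid-Particle Interaction Model: The Bubbling Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the global existence theorem of Carrillo, Karper and Trivisa for the compressible Navier–Stokes–Smoluchowski system, with $\gamma>3/2$, in bounded and unbounded domains of $\mathbb R^3$. Approximate solutions come from a constraint on the divergence of the velocity, with no artificial pressure, artificial diffusion or exhaustion of the domain. Strong convergence of the density follows from one inequality for the variance of its truncated square root. No existence or compactness theorem for compressible flow is assumed. A few integrability clauses of the original statement, which the original estimates do not support, are corrected rather than proved. The same argument gives convergence to equilibrium.

## 1. Introduction

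In sprays, aerosols and bubbly liquids, a cloud of small particles exchanges momentum with a fluid through drag. Carrillo and Goudon [3] derived macroscopic models of such mixtures from a Vlasov–Fokker–Planck description. In their bubbling regime, the fluid density $\varrho$, the velocity $u$ and the particle density $\eta$ satisfy

$$\partial_t\varrho+\operatorname{div}(\varrho u)=0,\tag{1.1}$$

$$\partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\nabla(p(\varrho)+\eta)-\mu\Delta u-\lambda\nabla\operatorname{div}u=-(\eta+\beta\varrho)\nabla\Phi,\tag{1.2}$$

$$\partial_t\eta+\operatorname{div}(\eta(u-\nabla\Phi))-\Delta\eta=0\tag{1.3}$$

in a domain $\Omega\subset\mathbb R^3$. Here $p(\varrho)=a\varrho^\gamma$, $a>0$, $\mu>0$, $\lambda+\frac23\mu\ge0$, $\beta\ne0$, and $\Phi$ is an external potential. On $\partial\Omega$, the velocity and the normal component of $\nabla\eta+\eta\nabla\Phi$ vanish. The initial values of $(\varrho,\varrho u,\eta)$ are $(\varrho_0,m_0,\eta_0)$. With $P=p/(\gamma-1)$, the free energy and its dissipation are

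$$E=\int_\Omega\tfrac12\varrho|u|^2+P(\varrho)+\eta\log\eta+(\beta\varrho+\eta)\Phi\,dx,$$

$$D=\int_\Omega\mu|\nabla u|^2+\lambda|\operatorname{div}u|^2+|2\nabla\sqrt\eta+\sqrt\eta\,\nabla\Phi|^2\,dx.$$

Carrillo, Karper and Trivisa [4] constructed global weak solutions. They start from Lions's existence theorem for time-discrete flows and couple it to (1.3) by a fixed point. They then pass to the limit in the domain, the time step and an artificial pressure. For compactness of the density they refer to Lions [18] and to Feireisl, Novotný and Petzeltová [11].

For the fluid alone, the alternative construction in [5] uses five parameters and requires $\gamma\ge9/5$. The preprints [15, 19] reach exponents below $3/2$ by additional estimates, which we do not pursue.

The present proof has four ingredients.

- **A constraint replaces regularization.** We restrict $u$ to a convex set on which $|\operatorname{div}u|\le N$ and replace (1.2) by a variational inequality. Equations (1.1) and (1.3) are solved exactly on all of $\Omega$, and the energy bounds the error in (1.2) by $C/N$. The use of a bounded divergence to identify the pressure by Gronwall's lemma is due to Feireisl, Liao and Málek [10], who obtain the bound from a non-Newtonian stress law. Constrained compressible flows also appear in [2], and errors are controlled by the loss of energy in [8]. We have not seen the constraint used to approximate the Newtonian system.

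- **The particles act only through a force** bounded in $L^2_tL^1_x$. Bounded and unbounded domains are then treated together.

- **Lions's effective flux identity** is obtained by computing the divergence and curl of one vector field, without a commutator theorem for Riesz transforms.

- **One variance inequality gives strong convergence of the density.** The usual route [9, 11] bounds an oscillation defect measure, proves that the limit is renormalized, and compares truncated entropies. Lemma 3.5 replaces these three steps. Fractional powers of the density were used by Lions [18] and truncations by Feireisl [9]. Variances of truncated densities occur in [19, 21], within the three-step route.

Section 2 states the results and compares them with [4]. Section 3 proves the existence theorem, and Section 4 treats large times.

## 2. Free-energy solutions and main results

Throughout, $\gamma>3/2$. We write $Q_T=(0,T)\times\Omega$, $B_R=B(0,R)$, $L^qL^r=L^q(0,T;L^r(\Omega))$, and $\|\cdot\|_q$ for the spatial $L^q$ norm. The functions $\varrho$ and $u$ are extended by zero outside $\Omega$.

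**Definition 2.1.** The pair $(\Omega,\Phi)$ satisfies **(H)** if $\Omega$ is a uniformly Lipschitz domain, $0\le\Phi\in W^{1,\infty}(\Omega\cap B_R)$ for every $R$,
$$|\nabla\Phi|\le C(1+\Phi),\qquad e^{-\Phi/2}\in L^1(\Omega),$$
and $\beta>0$ when $\Omega$ is unbounded.

Such a domain is covered by open sets $U_j\subset\Omega\cap B(x_j,R_0)$, each star-shaped with respect to the ball $B(x_j,r_0)$. The radii are fixed and the balls $B(x_j,R_0)$ have bounded overlap. There are functions $0\le\chi_j\in C_c^\infty(B(x_j,R_0))$ with $\sum\chi_j=1$ on $\Omega$, $|\nabla\chi_j|\le C$ and $\Omega\cap\operatorname{supp}\chi_j\subset U_j$. The usual Sobolev embeddings hold on $\Omega$ and on each $U_j$.

The data have finite mass and energy. That is, $\varrho_0,\eta_0\ge0$, $m_0=0$ where $\varrho_0=0$, and
$$\varrho_0^\gamma+|m_0|^2/\varrho_0+\eta_0|\log\eta_0|+(\varrho_0+\eta_0)(1+\Phi)\in L^1(\Omega).\tag{2.1}$$
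Their energy is denoted by $E_0$.

Let $V\subset L^6$ be the completion of $C_c^\infty(\Omega;\mathbb R^3)$ in the norm $\|\nabla v\|_2$. With $\nu=\mu+\lambda>0$, the form
$$\mathfrak a(u,v)=\int\mu\nabla u:\nabla v+\lambda\operatorname{div}u\operatorname{div}v=\int\mu\operatorname{curl}u\cdot\operatorname{curl}v+\nu\operatorname{div}u\operatorname{div}v$$
is coercive on $V$. Put
$$Z=2\nabla\sqrt\eta+\sqrt\eta\,\nabla\Phi,\qquad J=\sqrt\eta\,Z=\nabla\eta+\eta\nabla\Phi,\qquad f=\beta\varrho\nabla\Phi+J.$$

**Definition 2.2.** A triple $(\varrho,u,\eta)$ with $\varrho,\eta\ge0$ is a *free-energy solution* if the following hold.

- For all $T$ and $R$, we have $u\in L^2(0,T;V)$, $\sqrt\eta\in L^2(0,T;H^1(\Omega\cap B_R))$, and
$$\operatorname*{ess\,sup}_{t<T}\int_\Omega\varrho^\gamma+\varrho|u|^2+\eta|\log\eta|+(\varrho+\eta)(1+\Phi)\,dx+\int_0^TD\,dt<\infty.\tag{2.2}$$

- Equation (1.1) holds weakly on $[0,\infty)\times\mathbb R^3$ with datum $\varrho_0$. For every $b\in C^1[0,\infty)$ that is constant for large arguments, so does
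$$\partial_tb(\varrho)+\operatorname{div}(b(\varrho)u)=(b(\varrho)-\varrho b'(\varrho))\operatorname{div}u,\tag{2.3}$$
with datum $b(\varrho_0)$.

- For all $v\in C_c^\infty([0,\infty)\times\Omega;\mathbb R^3)$, the following residual vanishes:
$$\mathcal R(v)=\iint\big[\varrho u\cdot(\partial_tv+u\cdot\nabla v)+p(\varrho)\operatorname{div}v-f\cdot v\big]-\int\mathfrak a(u,v)\,dt+\int m_0\cdot v(0).\tag{2.4}$$

- For all $\varphi\in C_c^\infty([0,\infty)\times\overline\Omega)$,
$$\iint\big[\eta\,\partial_t\varphi+(\eta u-J)\cdot\nabla\varphi\big]+\int\eta_0\varphi(0)=0.\tag{2.5}$$

- For a.e. $t>0$,
$$E(t)+\int_0^tD\le E_0.\tag{2.6}$$

By truncation, one-sided mollification and dominated convergence, (2.3) extends to bounded continuous $b$ that are piecewise $C^1$ on $(0,\infty)$ with $zb'(z)$ bounded. Here $b'$ is the right derivative. Together with (1.1), this covers the renormalizations of [4]. Cutting off near $\partial\Omega$ extends (2.4) to smooth fields that only vanish on the boundary.

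We record two consequences of the definition. First, (2.2), **(H)** and the embedding $W^{1,1}\subset L^{3/2}$ give bounds on
$$J,\ f,\ \nabla\eta\ \text{ in }L^2L^1,\qquad\eta\ \text{ in }L^2L^{3/2},\qquad\varrho u,\ \eta u\ \text{ in }L^1(Q_T).\tag{2.7}$$
Testing with expanding cutoffs then shows that $\int\varrho$ and $\int\eta$ are constant in time.

Second, minimizing in $\eta$ gives $\eta\log\eta+\frac12\eta\Phi\ge-e^{-\Phi/2}$. Hence
$$\max\{\eta|\log\eta|,\tfrac12\eta\Phi\}\le\eta\log\eta+\eta\Phi+2e^{-\Phi/2}.\tag{2.8}$$
Thus $E$ has a lower bound $E_*$ depending only on the masses. Moreover, (2.6) bounds (2.2) in terms of $E_0$ and the masses, uniformly in $T$.

**Theorem 2.1 (Global existence).** *Assume* **(H)** *and (2.1). There is a free-energy solution on $(0,\infty)\times\Omega$, and for every $T$ it has the following properties.*

1. *The masses $\int_\Omega\varrho$ and $\int_\Omega\eta$ are constant.*
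2. *$\varrho\in L^{\gamma+\Theta}(Q_T)$, where $\Theta=\min\{\frac23\gamma-1,\frac14\}$.*
3. *$\eta\in L^2(0,T;W^{1,1}(\Omega))$, and $\eta\in L^1(0,T;W^{1,3/2}\cap L^3)$ on bounded subsets of $\Omega$. The latter holds on all of $\Omega$ if $\nabla\Phi$ is bounded. It also does so if $\nabla\Phi$ is bounded within distance $1$ of $\partial\Omega$ and $|\Delta\Phi|\le C(1+\Phi)$ for large $|x|$.*

**Remark 2.1 (Comparison with [4, Theorem 2.1]).** We do not need $\eta_0\in L^2$, a $C^2$ boundary, or connected sublevel sets of $\Phi$. The following points differ from the printed statement.

(a) The introduction of [4] allows $\gamma>1$, but its proof uses $\gamma>3/2$ (see §3.5 there) and finite initial energy. We assume both. Since $E$ can be negative, the total dissipation is bounded by $E_0-E_*$ rather than $E_0$.

(b) The definition in [4] lists $\eta\in L^2(0,T;L^3)$. **We do not prove this**, and we do not know whether it is true. It is inferred in [4, §3.4.1] from the bound on $\sqrt\eta$ in $L^2(0,T;H^1)$, which gives $L^1(0,T;L^3)$. Item 3 contains the corrected exponent.

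(c) For unbounded $\Omega$, we take the boundary regularity to be uniform. We also place $u$ in $V$, the space controlled by the energy, which equals $W_0^{1,2}$ when Poincaré's inequality holds. The condition near $\partial\Omega$ in item 3 compensates for a boundary term omitted in [4, §3.3.2]. It holds in all the examples of [4].

The method also describes the behavior at large times. Let
$$\varrho_s=\Big(\frac{\gamma-1}{a\gamma}(c-\beta\Phi)_+\Big)^{1/(\gamma-1)},\qquad\eta_s=c'e^{-\Phi},$$
where $c$ and $c'$ are chosen to give the initial masses.

**Theorem 2.2 (Large-time asymptotics).** *Assume* **(H)**, *and that all the sets $\{x\in\Omega:\beta\Phi(x)<\ell\}$ are connected. Every free-energy solution satisfies, for $1\le q<3/2$,*
$$\lim_{t\to\infty}\int_t^{t+1}\Big(\|\varrho-\varrho_s\|_\gamma^\gamma+\|\sqrt\varrho\,u\|_2^2+\|\eta-\eta_s\|_q^2\Big)d\tau=0.\tag{2.9}$$
*If $\Omega$ is bounded and $E$ is nonincreasing outside a null set, then*
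$$\operatorname*{ess\,lim}_{t\to\infty}\big(\|\varrho(t)-\varrho_s\|_\gamma+\|\sqrt\varrho\,u(t)\|_2+\|\eta(t)-\eta_s\|_1\big)=0.$$
*In bounded domains, the solutions constructed below have nonincreasing energy.*

Statement (2.9) is the convergence of time shifts, which is what the argument in [4, §4] addresses. The printed Theorem 2.2 of [4] also asserts convergence at individual times in every domain, with $\eta$ converging in some $L^q$, $q>1$. We claim only the version above.

## 3. Global-in-time existence

For vector fields, set
$$[v]=\|\nabla v\|_2+\|\nabla v\|_4+\|\operatorname{div}v\|_\infty.$$
Sobolev's inequalities give $\|v\|_\infty\le C[v]$ for $v\in V$.

An *$\varepsilon$-solution*, for $0\le\varepsilon\le1$, is a triple satisfying Definition 2.2 with $\mathcal R(v)=0$ replaced by
$$|\mathcal R(v)|\le\varepsilon\sup_t\,[v(t)].\tag{3.1}$$

**Proposition 3.1.** *Let $0\le\varrho_0\in C_c^\infty(\Omega)$ and $m_0=\varrho_0u_0$ with $u_0\in C_c^\infty(\Omega)$. Let $\eta_0\ge0$ be bounded with bounded support. Then an $\varepsilon$-solution exists for every $\varepsilon>0$.*

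**Proposition 3.2.** *Consider $\varepsilon_n$-solutions with $\varepsilon_n\to0$. Suppose that their data converge in $L^1$ to $(\varrho_0,m_0,\eta_0)$ and their initial energies converge to $E_0$. Then a subsequence converges to a free-energy solution with these data.*

**Proof of Theorem 2.1.** Choose $u_0^n\in C_c^\infty(\Omega)$ converging to $m_0/\varrho_0$ in $L^2(\varrho_0\,dx)$. Choose $0\le\varrho_0^n\in C_c^\infty(\Omega)$ converging to $\varrho_0$ in $L^\gamma$ and in $L^1((1+\Phi)dx)$, so fast that $\|u_0^n\|_\infty\|\sqrt{\varrho_0^n}-\sqrt{\varrho_0}\|_2\to0$. Put $\eta_0^n=\min\{\eta_0,n\}1_{B_n}$. The data converge in $L^1$ and the energies converge, so the two propositions give a solution.

Item 1 was observed after (2.7), and item 2 is part of Lemma 3.3 below. The first sentence of item 3 follows from (2.7), from $\nabla\eta=2\sqrt\eta\,\nabla\sqrt\eta$, and from $H^1\subset L^6$.

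For the global assertion it suffices to show $\eta|\nabla\Phi|^2\in L^1(Q_T)$, which is clear if $\nabla\Phi$ is bounded. Otherwise, let $0\le\zeta\le1$ be a cutoff with $|\nabla\zeta|\le C$, compactly supported in the part of $\Omega$ where $|\Delta\Phi|\le C(1+\Phi)$. Then
$$\int\zeta^2\eta|\nabla\Phi|^2=\int\zeta^2\sqrt\eta\,Z\cdot\nabla\Phi+\int\eta\operatorname{div}(\zeta^2\nabla\Phi).$$
Hence the left side is at most $\|Z\|_2^2+C\int\eta(1+\Phi)$. Such cutoffs exhaust $\Omega$ apart from a set on which $\nabla\Phi$ is bounded. ∎

### 3.1. Weak limits

Bars denote weak limits, and subsequences are not relabeled. We work on a fixed interval $(0,T)$. A diagonal extraction covers all $T$.

We use the DiPerna–Lions chain rule [7]. Suppose that $g$ is bounded, $u\in L^2(0,T;H^1_{\rm loc})$, and $\partial_tg+\operatorname{div}(gu)=H\in L^1_{\rm loc}$ on $[0,T)\times\mathbb R^3$ with datum $g_0$. Then, for $b\in C^1$,
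$$\partial_tb(g)+\operatorname{div}(b(g)u)=b'(g)H+(b(g)-gb'(g))\operatorname{div}u,\tag{3.2}$$
with datum $b(g_0)$.

**Lemma 3.1.** *Let $q>6/5$. Suppose that $g_n$ is bounded in $L^\infty(0,T;L^q_{\rm loc})$ and $g_n(t)\rightharpoonup g(t)$ for a.e. $t$. If $v_n\rightharpoonup v$ in $L^2(0,T;W^{1,s}_{\rm loc})$ for all $1<s<2$, then $g_nv_n\to gv$ in distributions.*

**Proof.** On a ball, $W^{1,s}$ embeds compactly in $L^{q'}$ for $s$ close to $2$. So $g_n(t)\to g(t)$ strongly in $(W^{1,s})^*$. By dominated convergence, $g_n\to g$ in $L^2(0,T;(W^{1,s})^*)$. ∎

By Helly's theorem, the convergence at a.e. time holds along a subsequence whenever $t\mapsto\int g_n\varphi$ is bounded in $BV(0,T)$ for a family of $\varphi$ with dense span. This applies, in particular, to $\varrho_n$ and $b(\varrho_n)$, by (1.1) and (2.3).

**Lemma 3.2.** *Let $(\varrho_n,u_n,\eta_n)$ solve (1.1) and (2.5), with (2.2) bounded uniformly. Suppose that $t\mapsto\int\varrho_nu_n\cdot v$ is bounded in $BV(0,T)$ for each $v$ in a set with dense span in $V$. Then, along a subsequence,*
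$$\varrho_n\overset*\rightharpoonup\varrho\text{ in }L^\infty L^\gamma,\quad u_n\rightharpoonup u\text{ in }L^2(0,T;V),\quad\eta_n\to\eta\text{ in }L^1(Q_T),\quad Z_n\rightharpoonup Z\text{ in }L^2(Q_T).$$
*The quantities $\varrho_nu_n$, $\varrho_nu_n\otimes u_n$, $\eta_nu_n$, $J_n$ and $f_n$ converge weakly in $L^1$ on bounded subsets of $Q_T$ to their expected limits. No mass is lost at infinity. The limit satisfies (2.2). If the data and the initial energies converge as in Proposition 3.2, then (1.1), (2.5) and (2.6) pass to the limit.*

**Proof.** The momenta are bounded in $L^\infty(L^1\cap L^{2\gamma/(\gamma+1)})\subset L^\infty(0,T;V^*)$, and $2\gamma/(\gamma+1)>6/5$. Lemma 3.1, applied to $g_n=\varrho_n$ and then to $g_n=\varrho_nu_n$, identifies the first two limits. These products are equi-integrable, since $\varrho_nu_n\otimes u_n$ is bounded in $L^2L^q$ for some $q>1$.

The set $\{\Phi\le L\}$ has finite measure, and its complement carries mass at most $C/L$. Since $\varrho_n(t)$ and $\eta_n(t)$ are equi-integrable, their masses outside $B_R$ tend to zero uniformly as $R\to\infty$.

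By (2.7), $\eta_n$ is bounded in $L^2(0,T;W^{1,1}(U_j))$, and $\partial_t\eta_n$ is bounded in $L^1(0,T;W^{-1,1}(U_j))$. The Aubin–Lions–Simon lemma [20, Corollary 4] gives strong convergence in $L^2(0,T;L^{6/5}(U_j))$, hence also in $L^1(Q_T)$. This identifies the limit of $\eta_nu_n$. It also gives $\sqrt{\eta_n}\to\sqrt\eta$ in $L^2(Q_T)$, which identifies the limits of $Z_n$, $J_n$ and $f_n$.

Finally, $E$ and $D$ are lower semicontinuous after integration against a nonnegative function of time. For the kinetic energy, use the convergence just proved. For the particle terms, use (2.8) and Fatou's lemma. The other terms are convex or linear. This gives (2.2) and (2.6). ∎

### 3.2. Approximation scheme

Take the data of Proposition 3.1. Fix $N\ge[u_0]$ with $E_0-E_*\le\varepsilon N$, and let
$$K=\{v\in C_c^\infty(\Omega;\mathbb R^3):[v]\le N\}.$$
Choose $v_1=u_0,v_2,\dots$ dense in $K$ for the norm of $V$. Let $K_n\subset K$ be the convex hull of $\pm v_1,\dots,\pm v_n$. In §§3.2–3.3, constants may depend on $N$, $T$ and the data, but not on $n$.

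#### 3.2.1. The densities for a given velocity

Let $u$ be piecewise constant in time with values in $K_n$. Solve (1.1) by characteristics. Then $0\le\varrho\le e^{Nt}\|\varrho_0\|_\infty$, and $\varrho$ is supported in a fixed ball for $t\le T$.

Write $\eta=ge^{-\Phi}$ and $d\pi=e^{-\Phi}dx$, a finite measure. Equation (1.3), with its boundary condition, becomes
$$\frac d{dt}\int g\zeta\,d\pi+\int(\nabla g-gu)\cdot\nabla\zeta\,d\pi=0\qquad\text{whenever }\zeta,\nabla\zeta\in L^2(\pi).\tag{3.3}$$
Since $u$ is bounded, the form in (3.3) is bounded, and coercive up to a multiple of the $L^2(\pi)$ norm. J.-L. Lions's theorem on linear parabolic equations [17, Chapter 3] gives a unique solution $g\in C([0,T];L^2(\pi))$ with $\nabla g\in L^2(0,T;L^2(\pi))$.

Testing with $\min\{g,0\}$ and with $1$ gives $g\ge0$ and conservation of mass. Testing with $g$ gives $\|g(t)\|_{L^2(\pi)}\le C$. The same estimate for differences shows that $g$ depends continuously on $u\in L^\infty$. By **(H)**,
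$$\|(1+\Phi)^2\eta(t)\|_1+\|(1+\Phi)\eta(t)\|_2\le C.\tag{3.4}$$
Testing with $\log(g+\delta)$ and letting $\delta\downarrow0$ gives
$$\frac d{dt}\int(\eta\log\eta+\eta\Phi)+\|Z\|_2^2=\int J\cdot u.$$

Define
$$\langle G,v\rangle=\mathfrak a(u,v)-\int(p(\varrho)+\eta)\operatorname{div}v+\int(\beta\varrho+\eta)\nabla\Phi\cdot v.$$
Both $G$ and $\varrho u\cdot\nabla u$ are bounded in $L^\infty(0,T;V^*)$. On an interval where $u$ is constant in time, the last identity and (1.1) show that $\mathcal E(t)=E(t)+\int_0^tD$ satisfies
$$\mathcal E'=\langle\varrho u\cdot\nabla u+G,u\rangle.\tag{3.5}$$

#### 3.2.2. The scheme is well defined

Let $h=1/n$, $t_k=kh$ and $u^{-1}=u_0$. Suppose the solution is known up to time $t_k$. Given $u^k\in K_n$, continue $\varrho$ and $\eta$ with $u=u^k$ on $[t_k,t_{k+1})$, and set
$$F_k(v)=\int\varrho(t_k)(u^k-u^{k-1})\cdot v+\int_{t_k}^{t_{k+1}}\langle\varrho u\cdot\nabla u+G,v\rangle\,dt.$$
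We choose $u^k$ so that
$$F_k(u^k)\le F_k(v)\qquad\text{for all }v\in K_n.\tag{3.6}$$
Such a choice exists by the Hartman–Stampacchia argument [14]. Identify $F_k$ with a vector in the finite-dimensional span of $K_n$, and let $\Pi$ be the projection onto $K_n$. The map $u^k\mapsto\Pi(u^k-F_k)$ is continuous on $K_n$. By Brouwer's theorem it has a fixed point, and a fixed point satisfies (3.6).

#### 3.2.3. Energy estimates

The jump of the kinetic energy at $t_k$ is at most $\int\varrho(t_k)(u^k-u^{k-1})\cdot u^k$. With the convention $\mathcal E(0-)=E_0$, (3.5) and (3.6) give
$$\mathcal E(t_{k+1}-)-\mathcal E(t_k-)\le F_k(u^k)\le F_k(v)\qquad\text{for all }v\in K_n.$$
Since $K_n$ is symmetric,
$$\max_{v\in K_n}|F_k(v)|\le\mathcal E(t_k-)-\mathcal E(t_{k+1}-),\qquad\sum_k\max_{v\in K_n}|F_k(v)|\le\varepsilon N.\tag{3.7}$$
In particular, $\mathcal E$ is within $O(h)$ of a nonincreasing function bounded by $E_0$. Moreover, for $n\ge j$ the function $t\mapsto\int\varrho u\cdot v_j$ is bounded in $BV(0,T)$. Indeed, its jumps are $F_k(v_j)+O(h)$, and its derivative between jumps is bounded.

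Call $w$ a *path* if it is continuous and piecewise affine from $[0,T]$ into some $K_l$. Fix a path and let $n\ge l$. Between grid points, (1.1) gives
$$\frac d{dt}\int\varrho u\cdot w=\int\varrho(u\cdot\nabla u)\cdot w+\varrho u\cdot(\partial_tw+u\cdot\nabla w),$$
$$\frac d{dt}\int\tfrac12\varrho|u-w|^2=\int\varrho(u\cdot\nabla u-\partial_tw-u\cdot\nabla w)\cdot(u-w).$$
Integrate these identities and add the jumps. If $w$ vanishes near $T$, the first identity and (3.7) give
$$|\mathcal R(w)|=\Big|\sum_kF_k(w(t_k))\Big|+O(h)\le\varepsilon N+O(h).\tag{3.8}$$
The jump of $\int\frac12\varrho|u-w|^2$ at $t_k$ is at most $\int\varrho(t_k)(u^k-u^{k-1})\cdot(u^k-w(t_k))$, and $F_k(u^k-w(t_k))\le0$ by (3.6). So if $w(0)=u_0$, the second identity gives, for every $\tau\le T$,
$$\int_0^\tau\Big(\int\varrho(\partial_tw+u\cdot\nabla w)\cdot(u-w)+\langle G,u-w\rangle\Big)dt\le O(h).\tag{3.9}$$

### 3.3. There exists an $\varepsilon$-solution ($h\to0$)

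**Proof of Proposition 3.1.** Apply Lemma 3.2 to the solutions $(\varrho_n,u_n,\eta_n)$ of the scheme. The limit satisfies (1.1), (2.5) and (2.6). Its density is bounded, so (3.2) gives (2.3). Its velocity takes values in the closure $\overline K$ of $K$ in $V$. In particular, $|\operatorname{div}u|\le N$.

We show that $\overline p=p(\varrho)$. By (3.4), $(1+\Phi)\eta_n\to(1+\Phi)\eta$ in $L^1(Q_T)$, while $u_n$ and $\operatorname{div}u_n$ converge weakly-$*$ in $L^\infty$. Let $\overline G$ denote $G$ with $\overline p$ in place of $p(\varrho)$. Since $\mathfrak a(u,u)$ is lower semicontinuous, (3.9) yields
$$\int_0^\tau\Big(\int\varrho(\partial_tw+u\cdot\nabla w)\cdot(u-w)+\langle\overline G,u-w\rangle\Big)dt\le\int_0^\tau\!\!\int\big(\overline{p\operatorname{div}u}-\overline p\operatorname{div}u\big).$$
By approximation with paths, this holds for every $w\in H^1(0,T;V)$ with values in $\overline K$ and $w(0)=u_0$.

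As in Landes [16], take the solution of
$$\delta\,\partial_tw+w=u,\qquad w(0)=u_0.$$
It is an average of $u_0$ and past values of $u$, so it stays in $\overline K$. It converges to $u$ in $L^2(0,T;V)$ as $\delta\to0$. Also $\varrho\,\partial_tw\cdot(u-w)\ge0$, and the other terms on the left tend to zero. Therefore
$$\int_0^\tau\!\!\int\overline{p\operatorname{div}u}\ge\int_0^\tau\!\!\int\overline p\operatorname{div}u.$$

Both $(\varrho_n,u_n)$ and $(\varrho,u)$ satisfy $\frac d{dt}\int p(\varrho)=-(\gamma-1)\int p(\varrho)\operatorname{div}u$, with the same datum. Convexity gives $\overline p\ge p(\varrho)$. Hence, for a.e. $\tau$,
$$\int(\overline p-p(\varrho))(\tau)=(\gamma-1)\int_0^\tau\!\!\int\big(p(\varrho)\operatorname{div}u-\overline{p\operatorname{div}u}\big)\le(\gamma-1)N\int_0^\tau\!\!\int(\overline p-p(\varrho)).$$
Gronwall's lemma gives $\overline p=p(\varrho)$.

We can now pass to the limit in (3.8), and obtain $|\mathcal R(w)|\le\varepsilon N$ for paths vanishing near $T$. Every test field in $C_c^\infty([0,T)\times\Omega)$ with values in $K$ is a limit of such paths in $H^1(0,T;V)$. So the same bound holds for it, and homogeneity gives (3.1). ∎

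### 3.4. Vanishing error limit ($\varepsilon\to0$)

Define exponents by
$$r=\frac\gamma\Theta,\qquad\frac1\kappa=\frac23-\frac1r,\qquad\frac1\sigma=\frac16+\frac1r.$$
Then $r>6$ and $1<\kappa\le\gamma$. Hölder's inequality gives
$$\int\big|\varrho u\cdot(\partial_tv+u\cdot\nabla v)\big|\le\|\varrho\|_\kappa\|u\|_6\big(\|\partial_tv\|_\sigma+\|u\|_6\|\nabla v\|_r\big).\tag{3.10}$$
Since $p(\varrho),f\in L^1(Q_T)$, the residual $\mathcal R$ is continuous along sequences in $C_c^\infty(Q_T)$ that converge in distributions and are bounded in
$$\sup_t\big([v]+\|\nabla v\|_r\big)+\|\partial_tv\|_{L^2L^\sigma}.$$
This justifies the nonsmooth test fields used below.

#### 3.4.1. Higher integrability

**Lemma 3.3.** *Let $b_k(z)=\min\{(1+z)^\Theta-1,k\}$ with $k\ge1$. Every $\varepsilon$-solution satisfies*
$$\iint_{Q_T}p(\varrho)\,b_k(\varrho)\le C(1+\varepsilon k),\tag{3.11}$$
*where $C$ depends on the solution only through (2.2). If $\varepsilon=0$, then $\varrho\in L^{\gamma+\Theta}(Q_T)$.*

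**Proof.** We use the test field of [13], localized by the $\chi_j$. Fix $\omega\in C_c^\infty(B_{r_0})$ with integral $1$, and put $\omega_j=\omega(\cdot-x_j)$. Let $\mathcal B_j$ be Bogovskii's integral operator with weight $\omega_j$. It has the following properties [1, 6].

- If $g$ is supported in $\overline{U_j}$, then so is $\mathcal B_jg$, and $\operatorname{div}\mathcal B_jg=g-\omega_j\int g$.
- On such $g$, it is bounded from $L^q$ to $W^{1,q}$ and from $W^{-1,q}$ to $L^q$, for $1<q<\infty$. The norms are those of $\mathbb R^3$.

The bounds do not depend on $j$, because the operators are translates of one another.

Write $b=b_k(\varrho)$ and $A=\sum_{j\le l}\mathcal B_j(\chi_jb)$. Since $b\le\min\{\varrho^\Theta,\varrho^{1/2}\}$, it is bounded in $L^\infty(L^2\cap L^r)$. By bounded overlap, uniformly in $k$ and $l$,
$$\|\nabla A\|_2+\|\nabla A\|_r+\|A\|_\infty+\Big\|\operatorname{div}A-b\sum_{j\le l}\chi_j\Big\|_\infty\le C.$$
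In particular, $[A]\le Ck$. By (2.3),
$$\partial_t(\chi_jb)=-\operatorname{div}(\chi_jbu)+bu\cdot\nabla\chi_j+\chi_j(b-\varrho b_k'(\varrho))\operatorname{div}u,$$
and $0\le b-\varrho b_k'(\varrho)\le b$. Use the $W^{-1,\sigma}$ bound for the first two terms and Sobolev's inequality for the last. This gives
$$\|\partial_tA\|_\sigma\le C\|b\|_r(\|u\|_6+\|\operatorname{div}u\|_2).$$

Take $\psi\in C_c^\infty(0,T)$ with $0\le\psi\le1$ and $\int|\psi'|\le2$. Contract each summand of $\psi A$ slightly toward $x_j$, and mollify. This produces fields in $C_c^\infty(Q_T)$ with the same bounds up to a constant factor. Hence $|\mathcal R(\psi A)|\le C\varepsilon k$.

By (2.2), (2.7) and (3.10), every term of $\mathcal R(\psi A)$ other than $\iint\psi\,p(\varrho)\,b\sum_{j\le l}\chi_j$ is bounded by $C$. Letting $l\to\infty$ and $\psi\uparrow1$ proves (3.11). If $\varepsilon=0$, let $k\to\infty$. ∎

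#### 3.4.2. The effective viscous flux

Let $(\varrho_n,u_n,\eta_n)$ be $\varepsilon_n$-solutions with $\varepsilon_n\to0$ and (2.2) bounded uniformly. Testing (3.1) with $\psi(t)v(x)$ gives the $BV$ hypothesis of Lemma 3.2, so that lemma applies.

By (3.11), the integral of $p(\varrho_n)$ over $\{b_k(\varrho_n)=k\}$ is at most $C(k^{-1}+\varepsilon_n)$. Thus $p(\varrho_n)$ is equi-integrable, and it has a weak limit $\overline p$ on bounded subsets of $Q_T$. The limit triple satisfies $\overline{\mathcal R}(v)=0$ for $v\in C_c^\infty(Q_T)$, where $\overline{\mathcal R}$ is (2.4) with pressure $\overline p$.

**Lemma 3.4.** *For every bounded $b$ allowed in (2.3),*
$$\overline{p\,b}-\overline p\,\overline b=\nu\big(\overline{b\operatorname{div}u}-\overline b\operatorname{div}u\big)\qquad\text{a.e. in }Q_T.$$

**Proof.** Fix $\varphi\in C_c^\infty(Q_T)$, and take $\chi\in C_c^\infty(\Omega)$ equal to $1$ on its spatial support. Put
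$$g_n=\chi b(\varrho_n),\qquad A_n=\nabla\Delta^{-1}g_n,\qquad A=\nabla\Delta^{-1}(\chi\overline b),$$
where $\Delta^{-1}$ is the Newtonian potential. By (2.3),
$$H_n:=\partial_tg_n+\operatorname{div}(g_nu_n)-g_n\operatorname{div}u_n=b(\varrho_n)u_n\cdot\nabla\chi-\chi\varrho_nb'(\varrho_n)\operatorname{div}u_n$$
is bounded in $L^2(Q_T)$.

The Calderón–Zygmund and Sobolev inequalities bound $A_n$ in $L^\infty(0,T;W^{1,q}_{\rm loc})$ for every $q<\infty$, and $\partial_tA_n$ in $L^2(0,T;L^6)$. So $A_n\to A$ locally uniformly on $[0,T]\times\mathbb R^3$. Lemma 3.1, applied to $\nabla A_n$ and $u_n$, gives
$$w_n:=\partial_tA_n+u_n\cdot\nabla A_n\rightharpoonup w:=\partial_tA+u\cdot\nabla A\qquad\text{in }L^2(0,T;L^2_{\rm loc}).$$

Since $\operatorname{div}A_n=g_n$ and $\operatorname{curl}A_n=0$, we have, summing over repeated indices,
$$\operatorname{div}w_n=H_n+\partial_iu_n^j\,\partial_jA_n^i,\qquad\partial_kw_n^i-\partial_iw_n^k=\partial_ku_n^j\,\partial_jA_n^i-\partial_iu_n^j\,\partial_jA_n^k.$$
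These identities are justified by mollifying $A_n$. Their right sides are bounded in $L^2(0,T;L^s_{\rm loc})$ for all $s<2$. By interior elliptic regularity, $w_n$ is bounded in $L^2(0,T;W^{1,s}_{\rm loc})$. Lemma 3.1 therefore gives $\varrho_nu_n\cdot w_n\to\varrho u\cdot w$ in distributions.

The quantity $\sup_t[\varphi A_n]$ is bounded, so $\mathcal R_n(\varphi A_n)\to0$. Explicitly,
$$\begin{aligned}\mathcal R_n(\varphi A_n)=\iint\ &(p(\varrho_n)-\nu\operatorname{div}u_n)\big(\varphi b(\varrho_n)+\nabla\varphi\cdot A_n\big)+\varphi\varrho_nu_n\cdot w_n\\&+\varrho_n(u_n\cdot A_n)(\partial_t\varphi+u_n\cdot\nabla\varphi)-\mu\operatorname{curl}u_n\cdot(\nabla\varphi\times A_n)-\varphi f_n\cdot A_n.\end{aligned}$$
Every term except the one containing $b(\varrho_n)$ converges to its counterpart in $\overline{\mathcal R}(\varphi A)=0$. Hence that term does too, which is the assertion. ∎

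#### 3.4.3. Strong convergence of the density

For each integer $k\ge1$, put
$$s_n=\min\{\sqrt{\varrho_n},k\},\qquad\Gamma=\overline{s\operatorname{div}u}-\overline s\operatorname{div}u.$$
By Lemma 3.4,
$$\nu\Gamma\ \text{ is the weak limit of }\ \big(p(\varrho_n)-p(\overline s^{\,2})\big)(s_n-\overline s).\tag{3.12}$$
These products are nonnegative, because $\overline s\le k$ and $p$ is increasing. Thus $\Gamma\ge0$.

**Lemma 3.5.** *If $\varrho_n(0)\to\varrho_0$ in $L^1$, then the variance $Y=\overline{s^2}-\overline s^{\,2}$ satisfies*
$$\int Y(t)\,dx\le Ck^{3/2-\gamma}\qquad\text{for a.e. }t<T,$$
*with $C$ independent of $k$.*

**Proof.** Let $\Lambda$ be the weak limit of $1_{\{\varrho_n\ge k^2\}}\operatorname{div}u_n$. Passing to the limit in (2.3), with Lemma 3.1, gives
$$\partial_t\overline{s^2}+\operatorname{div}(\overline{s^2}u)=k^2\Lambda,\qquad\partial_t\overline s+\operatorname{div}(\overline su)=\tfrac12\overline{s\operatorname{div}u}+\tfrac12k\Lambda.$$
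Apply (3.2) with $b(z)=z^2$ to the second equation, and subtract the result from the first. We obtain
$$\partial_tY+\operatorname{div}(Yu)=-\overline s\,\Gamma+k(k-\overline s)\Lambda,\qquad Y(0)=0.\tag{3.13}$$

The first term on the right is nonpositive, so it remains to estimate the second. Since $s_n^2\le\varrho_n$, the bounds on mass and dissipation give $\iint\Gamma\le C$, uniformly in $k$. On $\{\varrho_n\ge k^2\}$, the product in (3.12) is at least
$$a(k^{2\gamma}-\overline s^{\,2\gamma})(k-\overline s)\ge ak^{2\gamma-1}(k-\overline s)^2.$$
Hence, on any compact $S\subset Q_T$, the Cauchy–Schwarz inequality gives
$$\iint_S(k-\overline s)|\Lambda|\le C\limsup_n\Big(\iint_S(k-\overline s)^21_{\{\varrho_n\ge k^2\}}\Big)^{1/2}\le C\Big(k^{1-2\gamma}\iint\Gamma\Big)^{1/2}\le Ck^{1/2-\gamma}.$$
The constant does not depend on $S$. Since $0\le Y\le\varrho$, both $Y$ and $Yu$ are integrable. Integrating (3.13) over $(0,t)\times\mathbb R^3$ proves the lemma. ∎

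**Proof of Proposition 3.2.** By (2.6), the quantities (2.2) are bounded uniformly, so the preceding lemmas apply. On bounded sets $S\subset Q_T$,
$$\lim_n\iint_S|s_n-\overline s|^2=\iint_SY\le Ck^{3/2-\gamma}.$$
Also,
$$\iint|\sqrt{\varrho_n}-s_n|^2\le\iint_{\{\varrho_n>k^2\}}\varrho_n\le Ck^{2-2\gamma}.$$
Both bounds tend to zero as $k\to\infty$. So $\sqrt{\varrho_n}$ is Cauchy in $L^2(S)$, and a subsequence of $\varrho_n$ converges a.e. to $\varrho$.

Equi-integrability now gives $\overline p=p(\varrho)$. Thus (3.1) yields $\mathcal R(v)=0$, including the initial term, and (2.3) passes to the limit. Lemma 3.2 supplies the remaining conditions of Definition 2.2. ∎

## 4. Large-time asymptotics

We follow the time-shift method of Feireisl and Petzeltová [12], taking compactness from Section 3.

**Proof of Theorem 2.2.** Let $t_n\to\infty$, and consider the shifts $(\varrho_n,u_n,\eta_n)=(\varrho,u,\eta)(t_n+\cdot)$ on $Q_1$. Since $\int_0^\infty D<\infty$, both $\nabla u_n$ and $Z_n$ tend to zero in $L^2(Q_1)$. Lemmas 3.2–3.4 apply, as the parts we need do not involve the initial data. Denote the limit densities by $\varrho_\infty$ and $\eta_\infty$. They have the initial masses.

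The limit of $Z_n$ is zero, so $\eta_\infty=\eta_s$. The limit velocity is zero, so $\partial_t\varrho_\infty=0$ and $\nabla\overline p=-\beta\varrho_\infty\nabla\Phi$.

Since $\operatorname{div}u_n\to0$ strongly, $\Gamma=0$ in (3.12). The product there dominates $a|s_n-\overline s|^{2\gamma+1}$. Thus $s_n$ converges strongly on compact sets, for every $k$. As before, $\varrho_n\to\varrho_\infty$ a.e. along a subsequence. Lemma 3.3 and tightness of the mass improve this to convergence in $L^\gamma(Q_1)$. Therefore
$$\nabla p(\varrho_\infty)=-\beta\varrho_\infty\nabla\Phi.$$

This equation bounds $|\nabla(p(\varrho_\infty)+\delta)^{1-1/\gamma}|$ by $C|\nabla\Phi|$, uniformly in $\delta>0$. Hence $P'(\varrho_\infty)$ is locally Lipschitz, and $P'(\varrho_\infty)+\beta\Phi$ equals a constant $c$ on each component of $\{\varrho_\infty>0\}$. That component is open and relatively closed in the connected set $\{\beta\Phi<c\}$, so it equals this set. Such sets are nested, so there is at most one component. The mass then gives $\varrho_\infty=\varrho_s$.

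Finally,
$$\iint\varrho_n|u_n|^2\le C\int\|\varrho_n\|_{3/2}\|\nabla u_n\|_2^2\,dt\to0.$$
Interpolating the $L^1(Q_1)$ convergence of $\eta_n$ with its bounds in $L^\infty L^1$ and $L^2L^{3/2}$ gives convergence in $L^2L^q$ for $q<3/2$. The limit does not depend on $(t_n)$, which proves (2.9).

Now let $\Omega$ be bounded. By (2.9), $\int_t^{t+1}E$ tends to the energy $E_s$ of $(\varrho_s,0,\eta_s)$. If $E$ is nonincreasing, then $E(t)\to E_s$. Conservation of the masses and the formula $P'(\varrho_s)=(c-\beta\Phi)_+$ give
$$E-E_s\ge\int\tfrac12\varrho|u|^2+\int\big(P(\varrho)-P(\varrho_s)-P'(\varrho_s)(\varrho-\varrho_s)\big)+\int\eta\log\frac\eta{\eta_s}.$$
All three integrals are nonnegative, so each tends to zero. Strict convexity of $P$, its growth, and the Csiszár–Kullback inequality give the stated convergence.

It remains to check that the constructed solutions have nonincreasing energy. In both limits of Section 3, $\varrho_n|u_n|^2$ and $p(\varrho_n)$ converge weakly in $L^1(Q_T)$ to their expected limits, and $\eta_n$ converges strongly in $L^2L^{6/5}$. So the energies converge weakly in $L^1(0,T)$. By (3.7), the energies of the scheme are nonincreasing up to $O(h)$, and monotonicity passes to both limits. ∎
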